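\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathfrak D}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\Ainf}{\mathcal A_\infty}
\newcommand{\Ab}{\mathcal A_b}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of regularity at $\infty$ for
Sturm-Liouville operators with indefinite weight $\sgn x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
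\maketitle

\begin{abstract}
Let $L=-d^2/dx^2+q$ be a Sturm-Liouville operator on the real line and
let $A=(\sgn x)L$. Karabash and Trunk proved that $A$ is definitizable
near $\infty$ exactly when $L$ is semi-bounded from below, and that $A$
is then the direct sum of a bounded operator and an operator similar to
a self-adjoint one. We give a short proof of both statements in full
generality. It uses no spectral functions, perturbation theorems or
regularity criteria from Krein space theory. The decomposition is read
off from the integral representation of a scalar Nevanlinna function.
\end{abstract}

\section{Introduction}

This note is about the operator
\begin{equation}\label{e:A}
(Ay)(x)=(\sgn x)\bigl(-y''(x)+q(x)y(x)\bigr),\qquad x\in\R,
\end{equation}
in $L^2(\R)$. The potential $q\in L^1_{loc}(\R)$ is real, and both
endpoints are of limit point type. Thus $L=-d^2/dx^2+q$ is self-adjoint
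in the Hilbert space $L^2(\R)$, while $A$ is self-adjoint with respect to
the Krein space inner product
\[
[f,g]=\int_\R f(x)\ov{g(x)}\,\sgn x\,dx .
\]

For $L\ge0$, \'Curgus and Langer \cite{CL89} showed that $\infty$ is a
regular critical point of $A$. If $L$ is only semi-bounded from below,
$A$ may have infinitely many non-real eigenvalues. The main theorem of
Karabash and Trunk \cite[Theorem 3.15]{KT} says that nevertheless
\[
A=\Ainf\dotplus\Ab ,
\]
where $\Ab$ is bounded and $\Ainf$ is similar to a self-adjoint operator
in a Hilbert space. They also proved that the hypothesis on $L$ is
equivalent to the definitizability of $A$ over a neighbourhood of
$\infty$ \cite[Theorem 3.10]{KT}. The spectrum of $A$ may cover $\R$, so
the decomposition cannot in general be obtained from a Riesz projection.

The proof in \cite{KT} rests on the asymptotics of Titchmarsh-Weyl
coefficients, Behrndt's theorem on finite rank perturbations \cite{B07},
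Jonas' local spectral function \cite{J03}, the theorem of \cite{CL89} and
the \'Curgus criterion \cite{C85}. The most direct later approach that we
know is due to Behrndt, Philipp and Trunk \cite{BPT13}, see also
\cite{BPT26,Ph}. It treats $A$ as a bounded perturbation of a
non-negative operator and replaces the first two ingredients by estimates
for operator matrices. It still needs the other three, together with
Langer's spectral function \cite{L82}.

The proof given here needs none of these results. Its main point is that,
for a suitable constant $\kappa$ and all $f\in L^2(\R)$, the function
\[
\la\,[(A-\la)^{-1}f,f]-\kappa\|f\|^2/\la
\]
has non-negative imaginary part in the upper half-plane outside a fixed
disc $|\la|\le r$. It is therefore a Nevanlinna function of
$\la+r^2/\la$. Its measure gives both the projection which splits $A$
and the inner product in which $\Ainf$ is self-adjoint. The required
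bound on this measure comes from Hilbert's inequality. The one property
of the differential expression that we need is established in
Section~\ref{s:op}, and the decomposition is proved in
Section~\ref{s:dec}. In Section~\ref{s:conv} we deduce the necessity of
semi-boundedness from the minimum principle for harmonic functions. We
do not treat the other results of \cite{KT} or the explicit spectral
enclosures of \cite{BPT13,Ph}.

Several ideas are borrowed. The operator $G$ in Lemma~\ref{l:G} is a
variant of the dilation operators of Beals \cite{Be85} and of
\cite{CL89}; the role of such operators was made clear in \cite{C85}.
The integral in Lemma~\ref{l:int} is essentially the one in Veseli\'c's
criterion for non-negative operators \cite{V72}, which was applied to
Sturm-Liouville operators in \cite{Ko13}. Constructing projections from
Nevanlinna functions is a classical way to prove the spectral theorem
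\cite{DK34}, and splittings like that of Lemma~\ref{l:mu} are familiar
from the theory of locally definitizable functions \cite{J06}.
Section~\ref{s:conv} uses a standard barrier of Phragm\'en-Lindel\"of
type.

\textbf{Notation:} The inner product of $L^2(\R)$, linear in the first
argument, is $(\cdot,\cdot)$, and $\|\cdot\|$ is its norm. We write
$\sigma(A)$ and $\rho(A)$ for the spectrum and the resolvent set, and
$R_\la=(A-\la)^{-1}$. Further, $\ov\R=\R\cup\{\infty\}$, and $H^1$ is the
first order Sobolev space. The letter $C$ stands for positive constants
that may change from line to line.

\section{Sturm-Liouville operators with weight $\sgn x$}\label{s:op}

\subsection{The operators $A$ and $L$}

The common domain $\D$ of $A$ and $L$ consists of those $u\in L^2(\R)$
for which $u,u'$ are locally absolutely continuous and
$-u''+qu\in L^2(\R)$. Let $J$ be multiplication by $\sgn x$. Then
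\[
A=JL,\qquad A^*=JAJ,\qquad [Au,v]=(Lu,v),\quad u,v\in\D .
\]
Hence $\la\in\rho(A)$ if and only if both $A-\la$ and $A-\ov\la$ are
bounded below in norm, and in this case $[R_\la f,g]=[f,R_{\ov\la}g]$.

For $u\in\D$, $f=(A-\la)u$ and $j\in\{0,1\}$ we have
$\la[A^ju,f]=\la[A^ju,Au]-|\la|^2[A^ju,u]$. Both brackets on the right
are real, so
\begin{equation}\label{e:im}
\im\bigl(\la[A^ju,f]\bigr)=(\im\la)\,[A^ju,Au].
\end{equation}

\subsection{Definitizability near $\infty$}

A point $\la\in\sigma(A)\cap\R$ is of \emph{positive type} if
$\liminf[u_n,u_n]>0$ for all sequences in $\D$ with $\|u_n\|=1$ and
$(A-\la)u_n\to0$. It is of \emph{negative type} if instead
$\limsup[u_n,u_n]<0$. Such sequences exist by the above description of
$\rho(A)$. A subset of $\R$ is of positive (negative) type if all its
spectral points are, and in either case it is of \emph{definite type}.

\begin{definition}[see \cite{J03,KT}]\label{d:def}
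Let $\Omega_r=\{\la\in\C:|\la|>r\}\cup\{\infty\}$, $r>0$. The operator
$A$ is \emph{definitizable over $\Omega_r$} if it has the following
properties. Its non-real spectrum in $\Omega_r$ consists of poles of the
resolvent and has no accumulation point in $\Omega_r\cap\ov\R$. Each
point of $\Omega_r\cap\ov\R$ has a left and a right deleted neighbourhood
of definite type. For each closed subset of $\Omega_r\cap\ov\R$ there are
$m\ge1$ and $M>0$ such that
\begin{equation}\label{e:growth}
\|R_\la\|\le M|\la|^{2m-2}|\im\la|^{-m}
\end{equation}
at all non-real points of some neighbourhood of this subset.
\end{definition}

Reading these conditions at the point $\infty$, we see that $A$ is
definitizable over some $\Omega_r$ if and only if the following holds
for some $r\ge1$, $m\in\N$ and $M>0$:
\begin{description}
\item[(D)] All non-real $\la$ with $|\la|\ge r$ belong to $\rho(A)$ and
satisfy \eqref{e:growth}, and each of the half-lines $(-\infty,-r]$ and
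$[r,\infty)$ is of definite type.
\end{description}

\subsection{Classical tools}

A function $F$ holomorphic in $\C\setminus\R$ with
$F(\ov z)=\ov{F(z)}$ and $\im F(z)\ge0$ for $\im z>0$ is called a
\emph{Nevanlinna function}. It has the form
\begin{equation}\label{e:nev}
F(z)=a+bz+\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)d\nu(s)
\end{equation}
with $a\in\R$, $b\ge0$ and a measure $\nu\ge0$ such that
$\int(1+s^2)^{-1}d\nu<\infty$. By the Stieltjes inversion formula, a
finite complex measure $\mu$ on $\R$ vanishes on any open subset of $\R$
to which the function $\int(t-\la)^{-1}d\mu(t)$, $\la\in\C\setminus\R$,
extends holomorphically. For these facts see, e.g., \cite{KK74}. We also
use Hilbert's inequality \cite[Theorem 316]{HLP}: for measurable
$\varphi\ge0$,
\begin{equation}\label{e:hilb}
\int_0^\infty\!\!\int_0^\infty\frac{\varphi(s)\varphi(t)}{s+t}\,ds\,dt
\le\pi\int_0^\infty\varphi(t)^2\,dt .
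\end{equation}

\subsection{An equivalent inner product}

From here to the end of Section~\ref{s:dec}, $L$ is semi-bounded from
below. Fix $c\ge1$ with $L+c\ge I$ and put
\[
\|u\|_L^2=((L+c)u,u)=[Au,u]+c\|u\|^2,\qquad u\in\D .
\]
We would like to bound $(Au,v)=(Lu,Jv)$ by $\|u\|_L\|v\|_L$. The obstacle
is the jump of $Jv$ at $0$, and a change of the inner product removes it.

\begin{lemma}\label{l:G}
There are a self-adjoint operator $G$ in $L^2(\R)$ with $I\le G\le9I$
and a constant $K\ge1$ such that
\begin{equation}\label{e:G}
|(Au,Gv)|\le K\|u\|_L\|v\|_L,\qquad u,v\in\D .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be smooth and real, with $\theta'$ compactly supported. For
$u\in\D$ we have $\theta u\in\D$, and integration by parts gives the
usual localization formula
$(L(\theta u),\theta u)=\re(Lu,\theta^2u)+\|\theta'u\|^2$.
For $n\in\N$ choose a smooth real $\alpha_n$ that vanishes on $[-n,n]$
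and equals $\frac\pi2\sgn x$ for $|x|\ge n+1$. Adding the formulas for
$\theta=\cos\alpha_n$ and $\theta=\sin\alpha_n$, we get
\begin{equation}\label{e:ims}
\|u\cos\alpha_n\|_L^2+\|u\sin\alpha_n\|_L^2
=\|u\|_L^2+\|\alpha_n'u\|^2\le C_n\|u\|_L^2 .
\end{equation}
The function $h=u\cos\alpha_4$ is supported in $[-5,5]$ and satisfies
$\sup|h|^2\le2\|h\|\|h'\|$. Thus
\[
\|h'\|^2=(Lh,h)-\int_\R q|h|^2\,dx
\le\|h\|_L^2+2\|q\|_{L^1(-5,5)}\|h\|_L\|h'\| .
\]
So $\|h'\|\le C\|h\|_L$, and \eqref{e:ims} yields
\begin{equation}\label{e:loc}
\|u\|_{H^1(-4,4)}\le C\|u\|_L,\qquad u\in\D .
\end{equation}

Let $\chi(x)=\max\{1-|x|,0\}$ and $(Pv)(x)=\chi(x)v(4x)$. Since
$\|P\|\le\frac12$, the operator $G=5I-4(P+P^*)$ satisfies $I\le G\le9I$.
Explicitly,
\[
(Gv)(x)=5v(x)-4\chi(x)v(4x)-\chi(x/4)v(x/4).
\]
For $v\in\D$ this function vanishes at $0$ and equals $5v$ for
$|x|\ge4$. Hence $w=JGv-5v\sin\alpha_3$ lies in $H^1(\R)$, is supported
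in $[-4,4]$, and satisfies $\|w\|_{H^1(\R)}\le C\|v\|_{H^1(-4,4)}$. Now
\[
(Au,Gv)=5(Lu,v\sin\alpha_3)+\int_{-4}^4\bigl(u'\ov{w'}+qu\ov w\bigr)dx .
\]
The first term is bounded by $C\|u\|_L\|v\|_L$ because of \eqref{e:ims}
and the Cauchy-Schwarz inequality for $L+c$. So is the second, because
of \eqref{e:loc} and the embedding $H^1(-4,4)\subset L^\infty(-4,4)$.
\end{proof}

\section{The semi-bounded case}\label{s:dec}

\subsection{Local definitizability}

In this section $r=2Kc$, $M=2K+18$ and $\kappa=18^2c$.

\begin{proposition}\label{p:res}
Let $|\la|\ge r$.
\begin{description}
\item[(i)] If $\la\notin\R$, then $\la\in\rho(A)$ and
$\|R_\la\|\le M/|\im\la|$.
\item[(ii)] If $\la\in\sigma(A)$, then $\la$ is of positive type for
$\la>0$ and of negative type for $\la<0$.
\item[(iii)] $[Au,u]\ge-\kappa|\la|^{-2}\|(A-\la)u\|^2$ for all $u\in\D$.
\end{description}
In particular, {\rm(D)} holds with $m=1$, and $A$ is definitizable over
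$\Omega_r$.
\end{proposition}

\begin{proof}
Let $u\in\D$ and $f=(A-\la)u$. We apply Lemma~\ref{l:G} to the identity
$\la(u,Gu)=(Au,Gu)-(f,Gu)$. Since $Kc\le|\la|/2$, the result is
\begin{equation}\label{e:key}
\tfrac12|\la|\,\|u\|^2\le K[Au,u]+9\|f\|\|u\| .
\end{equation}

\textbf{(i)} By \eqref{e:im}, $[Au,u]\le|\la|\|f\|\|u\|/|\im\la|$. So
\eqref{e:key} gives $\|u\|\le M\|f\|/|\im\la|$. The same holds for
$\ov\la$, whence $\la\in\rho(A)$.

\textbf{(ii)} If $\|u_n\|=1$ and $(A-\la)u_n\to0$, then
$[Au_n,u_n]=\la[u_n,u_n]+o(1)$, and \eqref{e:key} gives
$\liminf\,(\sgn\la)[u_n,u_n]\ge1/(2K)$.

\textbf{(iii)} If $[Au,u]<0$, then $\|u\|\le18\|f\|/|\la|$ by
\eqref{e:key}. It remains to use $[Au,u]\ge-c\|u\|^2$.
\end{proof}

\subsection{An integral representation of the resolvent}

\begin{lemma}\label{l:int}
$\displaystyle\int_r^\infty\|R_{it}f\|_L^2\,dt\le C\|f\|^2$ for all
$f\in L^2(\R)$.
\end{lemma}

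\begin{proof}
For $t\ge r$ put
\[
v_t=R_{it}f+R_{-it}f,\quad w_t=R_{it}f-R_{-it}f,\quad
\varphi(t)=\bigl(\|R_{it}f\|_L^2+\|R_{-it}f\|_L^2\bigr)^{1/2}.
\]
Then $Aw_t=itv_t$, so \eqref{e:G} gives
$t|(v_t,Gv_s)|\le2K\varphi(t)\varphi(s)$. As $G=G^*$, we may interchange
$s$ and $t$ and add, which gives
\[
|(v_t,Gv_s)|\le4K\,\frac{\varphi(s)\varphi(t)}{s+t}.
\]
For $r<T<\infty$ let $X=\int_r^T\varphi(t)^2dt$ and $Y=\int_r^Tv_t\,dt$.
Both integrands are continuous. By \eqref{e:hilb},
$\|Y\|^2\le(Y,GY)\le4\pi KX$. On the other hand, \eqref{e:im} shows that
$[Au,u]=\re[u,f]$ for $u=R_{\pm it}f$. With
Proposition~\ref{p:res}~(i) we obtain
\[
X\le\re[Y,f]+2c\int_r^\infty\frac{M^2\|f\|^2}{t^2}\,dt
\le(4\pi KX)^{1/2}\|f\|+C\|f\|^2 .
\]
Hence $X\le C\|f\|^2$ with $C$ independent of $T$.
\end{proof}

We write $\Sigma=\{t\in\R:|t|>2r\}$.

\begin{lemma}\label{l:mu}
For $f,g\in L^2(\R)$ there is exactly one representation
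\begin{equation}\label{e:mu}
[R_\la f,g]=\int_\Sigma\frac{d\mu_{f,g}(t)}{t-\la}+H_{f,g}(\la),
\qquad|\la|>2r,\ \la\notin\R,
\end{equation}
with a finite complex measure $\mu_{f,g}$ on $\Sigma$ and a function
$H_{f,g}$ that is holomorphic in $\Omega_{2r}$ and vanishes at $\infty$.
The measure $\mu_{f,g}$ is sesquilinear in $f,g$, and
$(\sgn t)\,d\mu_{f,f}(t)$ is a non-negative measure of mass at most
$C\|f\|^2$.
\end{lemma}

\begin{proof}
Uniqueness follows from Stieltjes inversion and implies sesquilinearity.
By polarization it suffices to prove existence for $g=f$. Put
\[
N(\la)=\la[R_\la f,f]-\kappa\|f\|^2/\la,\qquad|\la|>r,\ \la\notin\R .
\]
Then $N(\ov\la)=\ov{N(\la)}$. With $u=R_\la f$, \eqref{e:im} and
Proposition~\ref{p:res}~(iii) give
\begin{equation}\label{e:N}
0\le\frac{\im N(\la)}{\im\la}=[Au,u]+\frac{\kappa\|f\|^2}{|\la|^2}
\le\|R_\la f\|_L^2+\frac{\kappa\|f\|^2}{|\la|^2}.
\end{equation}
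The map $z=\la+r^2/\la$ takes $\{|\la|>r,\ \pm\im\la>0\}$ conformally
onto $\{\pm\im z>0\}$. So $N(\la)=F(z)$ with $F$ as in \eqref{e:nev}.

For $\la=iy$ with $y\ge2r$ we have $z=i\eta$, where
$\frac34y\le\eta\le y$. Therefore
\[
\frac{\im N(iy)}y\ge\frac34\Bigl(b+\int_\R\frac{d\nu(s)}{(|s|+y)^2}\Bigr).
\]
We integrate over $y\ge2r$ and use \eqref{e:N} and Lemma~\ref{l:int}.
This gives
\begin{equation}\label{e:nu}
b=0,\qquad\int_\R\frac{d\nu(s)}{|s|+2r}\le C\|f\|^2 .
\end{equation}
Thus $N(\la)=a'+\int_\R(s-z)^{-1}d\nu(s)$ with a real constant $a'$.

The substitution $s=t+r^2/t$ maps $\Sigma$ bijectively onto
$\{s\in\R:|s|>5r/2\}$, and
\[
\frac1{\la(s-z)}=\frac1{(t-\la)(\la-r^2/t)}
=\frac1{t-r^2/t}\Bigl(\frac1{t-\la}+\frac1{\la-r^2/t}\Bigr).
\]
Define $d\mu_{f,f}(t)=(t-r^2/t)^{-1}d\nu(s(t))$ on $\Sigma$. The factor
$t-r^2/t$ has the sign of $t$, and its modulus is at least
$\frac34|t|\ge\frac13(|s|+2r)$. So the claims on sign and mass follow
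from \eqref{e:nu}. Finally, \eqref{e:mu} holds with
\[
H_{f,f}(\la)=\frac{\kappa\|f\|^2}{\la^2}
+\frac1\la\Bigl(a'+\int_{|s|\le5r/2}\frac{d\nu(s)}{s-z}\Bigr)
+\int_\Sigma\frac{d\mu_{f,f}(t)}{\la-r^2/t}.
\]
For $|\la|>2r$ we have $z\notin[-5r/2,5r/2]$, and $|r^2/t|<r/2$ on
$\Sigma$. Hence each term is holomorphic in $\Omega_{2r}$ and vanishes at
$\infty$.
\end{proof}

\subsection{The decomposition of $A$}

We can now prove the main theorem of \cite{KT}.

\begin{theorem}\label{t:main}
Let $L$ be semi-bounded from below. Then there is a bounded projection
$E$, self-adjoint with respect to $[\cdot,\cdot]$, such that
\[
A=\Ainf\dotplus\Ab\qquad\text{on}\qquad L^2(\R)=\ran E\dotplus\ker E,
\]
where $\Ainf$ is similar to a self-adjoint operator in a Hilbert space
and $\Ab$ is bounded.
\end{theorem}

\begin{proof}
\emph{The projection.} Put
$\langle f,g\rangle=\int_\Sigma\sgn t\,d\mu_{f,g}(t)$. Then
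$0\le\langle f,f\rangle\le C\|f\|^2$. The Cauchy-Schwarz inequality for
the two non-negative forms $\mu_{f,g}((2r,\infty))$ and
$-\mu_{f,g}((-\infty,-2r))$ gives
\begin{equation}\label{e:cs}
|\mu_{f,g}(\Sigma)|^2\le\langle f,f\rangle\langle g,g\rangle .
\end{equation}
So $[Ef,g]=\mu_{f,g}(\Sigma)$ defines a bounded operator $E$. It is
$[\cdot,\cdot]$-self-adjoint because $\mu_{f,f}$ is real.

Let $|\zeta|>2r$, $\zeta\notin\R$. By the resolvent identity and
\eqref{e:mu}, both $[R_\la R_\zeta f,g]$ and $[R_\la f,R_{\ov\zeta}g]$
are equal to
\[
\int_\Sigma\frac{d\mu_{f,g}(t)}{(t-\zeta)(t-\la)}
+\frac{H_{f,g}(\la)-H_{f,g}(\zeta)}{\la-\zeta}.
\]
The uniqueness in Lemma~\ref{l:mu} shows that
\begin{equation}\label{e:mult}
d\mu_{R_\zeta f,g}(t)=d\mu_{f,R_{\ov\zeta}g}(t)
=(t-\zeta)^{-1}d\mu_{f,g}(t).
\end{equation}
Integration over $\Sigma$ gives
\[
[ER_\zeta f,g]=[R_\zeta Ef,g]=\int_\Sigma\frac{d\mu_{f,g}(t)}{t-\zeta}.
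\]
By the first equality, $E$ commutes with the resolvent. By the second
equality and uniqueness, $\mu_{Ef,g}=\mu_{f,g}$, so $E^2=E$. Hence $A$ is
the direct sum of its parts $\Ainf$ in $\ran E$ and $\Ab$ in $\ker E$.

\emph{The operator $\Ainf$.} For $f\in\ran E$, \eqref{e:cs} gives
\[
\|f\|^4=|[Ef,Jf]|^2\le C\langle f,f\rangle\|f\|^2 .
\]
So on $\ran E$ the inner product $\langle\cdot,\cdot\rangle$ is
equivalent to $(\cdot,\cdot)$. By \eqref{e:mult},
$\langle R_\zeta f,g\rangle=\langle f,R_{\ov\zeta}g\rangle$. Thus $\Ainf$
is self-adjoint in $(\ran E,\langle\cdot,\cdot\rangle)$, which is the
asserted similarity.

\emph{The operator $\Ab$.} As $y\to+\infty$, $I+iyR_{iy}\to0$ strongly:
these operators are uniformly bounded and equal $R_{iy}A$ on $\D$. Let
$f\in\ker E$ and $g\in L^2(\R)$. Then $\mu_{f,g}=\mu_{Ef,g}=0$, so
\[
[(I+\la R_\la)f,g]=[f,g]+\la H_{f,g}(\la).
\]
This function is holomorphic at $\infty$ and tends to $0$ along the
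positive imaginary axis. Hence it is $O(1/|\la|)$. By the uniform
boundedness principle, the restriction of $I+iyR_{iy}$ to $\ker E$ has
norm $O(1/y)$. For large $y$ the operator $(\Ab-iy)^{-1}$ is therefore
boundedly invertible in $\ker E$, that is, $\Ab$ is bounded.
\end{proof}

\begin{remark}
In the language of Krein spaces, Theorem~\ref{t:main} says that the
critical point $\infty$ of $A$ is regular, see
{\rm\cite[Remark 3.16]{KT}}. The differential expression entered this
section only through Lemma~\ref{l:G}.
\end{remark}

\section{A criterion for definitizability near $\infty$}\label{s:conv}

It remains to show that definitizability near $\infty$ forces $L$ to be
semi-bounded. We now make no assumption on the lower bound of $L$, and
suppose instead that (D) holds with some $r$, $m$ and $M$. Let
$\tau_+,\tau_-\in\{1,-1\}$ be the signs of the types of $[r,\infty)$ and
$(-\infty,-r]$; for a half-line without spectrum either sign may be
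taken. Put $j=0$ if $\tau_+\ne\tau_-$ and $j=1$ otherwise. Then
$\tau_+\la^{j+1}$ has the sign $\tau_\pm$ for $\pm\la>0$. We consider the
real quadratic form
\[
Q(u)=\tau_+[A^ju,Au],\qquad u\in\D .
\]

\begin{lemma}\label{l:comp}
For each compact set $S\subset\{\la\in\C:|\la|\ge r\}$ there is $C_S>0$
such that $Q(u)\ge-C_S\|(A-\la)u\|^2$ for all $u\in\D$ and $\la\in S$.
\end{lemma}

\begin{proof}
Otherwise there are $\la_n\to\la\in S$ and unit vectors $u_n$ such that
$f_n=(A-\la_n)u_n$ satisfies
\[
n\|f_n\|^2<-Q(u_n)\le C(1+\|f_n\|^2).
\]
Then $f_n\to0$, so $(A-\la)u_n\to0$ and $\la$ is a real spectral point.
But now $Q(u_n)=\tau_+\la^{j+1}[u_n,u_n]+o(1)$ is positive for large $n$,
a contradiction.
\end{proof}

\begin{lemma}\label{l:Q}
There is $\gamma>0$ such that $Q(f)\ge-\gamma\|f\|^2$ for all $f\in\D$.
\end{lemma}

\begin{proof}
Let $\gamma=r^2C_S$, where $S$ is the circle $|\la|=r$. Since
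$\rho(A)\neq\emptyset$, $\dom A^{m+2}$ is a core for $A$. So we may
assume that $f\in\dom A^{m+2}$. For $|\la|\ge r$ and $\im\la>0$ put
\[
h(\la)=\im\Bigl(\tau_+\la[A^jR_\la f,f]-\frac{\gamma\|f\|^2}\la\Bigr)
=(\im\la)\Bigl(Q(R_\la f)+\frac{\gamma\|f\|^2}{|\la|^2}\Bigr),
\]
where the second equality follows from \eqref{e:im}. The function $h$ is
harmonic. By Lemma~\ref{l:comp}, $h\ge0$ on the arc $|\la|=r$, and
$\liminf_{\la\to t}h(\la)\ge0$ for every real $t$ with $|t|\ge r$.

For $g=f$ and $g=Af$ we have
\[
g+\la R_\la g=-\sum_{k=1}^m\la^{-k}A^kg+\la^{-m}R_\la A^{m+1}g .
\]
Hence \eqref{e:growth} gives, with $B$ depending on $f$,
\begin{equation}\label{e:exp}
\|g+\la R_\la g\|\le B|\la|^{m-1}(\im\la)^{-m}.
\end{equation}
As $[A^jf,f]$ is real, $|h(\la)|$ has a bound of the same form.

Let $\beta=\pi/(3m)$ and $T>r/\sin\beta$, and consider the triangle with
vertices $-T$, $T$ and $iT\tan\beta$. In this triangle the arguments of
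$1-\la/T$ and $1+\la/T$ lie in $[-\beta,0]$ and $[0,\beta]$,
respectively. Therefore
\[
p_T(\la):=\re\,(1-\la^2/T^2)^{-m}\ge\tfrac12\,|1-\la^2/T^2|^{-m}>0,
\qquad\la\ne\pm T .
\]
On the two slanted sides, $|\la|\le2T$ and
$|1-\la^2/T^2|\le3\im\la/(T\sin\beta)$. So $|h|\le B'p_T/T$ there, with
$B'$ independent of $T$. The harmonic function $h+B'p_T/T$ thus has a
non-negative lower limit at every boundary point of the part of the open
triangle where $|\la|>r$. By the minimum principle it is non-negative in
this part. For fixed $\la$ we have $p_T(\la)\to1$ as $T\to\infty$, and we
conclude that $h\ge0$.

At $\la=iy$ this reads $Q(-iyR_{iy}f)\ge-\gamma\|f\|^2$. By
\eqref{e:exp}, $-iyR_{iy}f\to f$ in the graph norm of $A$ as
$y\to+\infty$, and the lemma follows.
\end{proof}

\begin{theorem}\label{t:crit}
For the operator \eqref{e:A}, each of the following conditions implies
the other.
\begin{description}
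\item[(i)] $L$ is semi-bounded from below.
\item[(ii)] $A$ is definitizable over $\Omega_r$ for some $r>0$.
\end{description}
Under either condition $A$ has the decomposition of
Theorem~{\rm\ref{t:main}}.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ is contained in Proposition~\ref{p:res}.

$(ii)\Rightarrow(i)$. Let $\Delta$ be $(0,1)$ or $(-1,0)$. The regular
Dirichlet problem for $-d^2/dx^2+q$ on $\Delta$ has eigenvalues
$e_1<e_2<\cdots$ tending to $+\infty$. Choose a linear combination $f_n$
of the eigenfunctions for $e_n,e_{n+1},e_{n+2}$ which has norm $1$ and
whose derivative vanishes at both ends of $\Delta$. Extended by zero,
$f_n$ belongs to $\D$, and $\|Lf_n\|\ge(Lf_n,f_n)\ge e_n$.

If $j=1$, take for $\Delta$ the interval on which $\tau_+\sgn x=-1$. Then
$Q(f_n)=-\|Lf_n\|^2\to-\infty$. If $j=0$ and $\tau_+=-1$, then
$Q(f_n)=-(Lf_n,f_n)\to-\infty$. Both cases contradict Lemma~\ref{l:Q}.
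Hence $j=0$ and $\tau_+=1$. So $Q(f)=(Lf,f)$, and Lemma~\ref{l:Q} states
that $L\ge-\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be85} R. Beals, Indefinite Sturm-Liouville problems and
half-range completeness, J. Differential Equations 56 (1985), 391--407.

\bibitem{B07} J. Behrndt, Finite rank perturbations of locally
definitizable self-adjoint operators in Krein spaces, J. Operator Theory
58 (2007), 415--440.

\bibitem{BPT13} J. Behrndt, F. Philipp and C. Trunk, Bounds on the
non-real spectrum of differential operators with indefinite weights,
Math. Ann. 357 (2013), 185--213; arXiv:1204.1112.

\bibitem{BPT26} J. Behrndt, F. M. Philipp and C. Trunk, On non-negative
operators in Krein spaces and their perturbations, arXiv:2603.28403.

\bibitem{C85} B. \'Curgus, On the regularity of the critical point
infinity of definitizable operators, Integral Equations Operator Theory 8
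(1985), 462--488.

\bibitem{CL89} B. \'Curgus and H. Langer, A Krein space approach to
symmetric ordinary differential operators with an indefinite weight
function, J. Differential Equations 79 (1989), 31--61.

\bibitem{DK34} J. L. Doob and B. O. Koopman, On analytic functions with
positive imaginary parts, Bull. Amer. Math. Soc. 40 (1934), 601--605.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{J03} P. Jonas, On locally definite operators in Krein spaces,
in: Ion Colojoar\u a Anniversary Volume, Theta, Bucharest, 2003, 95--127.

\bibitem{J06} P. Jonas, On operator representations of locally
definitizable functions, Oper. Theory Adv. Appl. 162, Birkh\"auser, 2006,
165--190.

\bibitem{KK74} I. S. Kac and M. G. Krein, R-functions -- analytic
functions mapping the upper halfplane into itself, Amer. Math. Soc.
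Transl. (2) 103 (1974), 1--18.

\bibitem{KT} I. Karabash and C. Trunk, Spectral properties of singular
Sturm-Liouville operators with indefinite weight $\sgn x$, Proc. Roy.
Soc. Edinburgh Sect. A 139 (2009), 483--503. Statement numbers refer to
arXiv:0707.0865.

\bibitem{Ko13} A. Kostenko, The similarity problem for indefinite
Sturm-Liouville operators and the HELP inequality, Adv. Math. 246 (2013),
368--413; arXiv:1207.2586.

\bibitem{L82} H. Langer, Spectral functions of definitizable operators in
Krein spaces, Lecture Notes in Math. 948, Springer, 1982, 1--46.

\bibitem{Ph} F. Philipp, Relatively bounded perturbations of
$J$-non-negative operators, arXiv:1903.03977.

\bibitem{V72} K. Veseli\'c, On spectral properties of a class of
$J$-selfadjoint operators I, Glasnik Mat. 7(27) (1972), 229--248.

\end{thebibliography}

\end{document}
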